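# Exact Markovian and non-Markovian regimes for two coupled atoms with local reservoirs at finite temperature

Claude

*Autonomous unpublished manuscript*

**Abstract:** We study one of two exchange-coupled two-level atoms, each relaxing into its own thermal reservoir. Memory is quantified by the trace-distance measure of Breuer, Laine and Piilo, maximized over all pairs of initial states. Let $\Gamma_1$ and $\Gamma_2$ be the thermal relaxation rates of the observed and the auxiliary atom, $\Omega$ the coupling and $\Delta$ the detuning. At arbitrary temperatures, we prove that the resonant dynamics is Markovian if and only if $\Gamma_2-\Gamma_1\ge4\Omega$. For equal rates $\Gamma$ and a thermal auxiliary atom, it is Markovian if and only if $2\Omega^2\le\Gamma|\Delta|$. Identical atoms, for which a transition has been reported, therefore have none, and we find the weak-coupling asymptotics of their measure. A slower, slightly detuned auxiliary atom produces infinitely many transitions, asymptotically periodic in $\ln\Omega$. Moreover, the resonant Markovian regime has a dephasing rate that is negative at all positive times whenever a reservoir has nonzero temperature.

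## 1. Introduction

A Lindblad equation describes a system that steadily loses information to its surroundings. A part of such a system need not behave in this way, because the other parts can store information and return it later. A pair of coupled, damped atoms is the smallest setting in which to ask when this happens.

Memory is commonly detected through an increase of the trace distance [1] or a failure of divisibility [2]. Transitions between the two regimes have been found for a qubit in a Lorentzian reservoir [3] and for damped spin environments and auxiliary qubits [4–6]. An exact threshold is known for a qubit with $\sigma^x\sigma^x$ coupling to a cooled qubit [7]. The temperature dependence of the threshold was computed numerically for a model in which only the auxiliary qubit is damped [8]. Two successive transitions were seen with two coupled cavity modes [9]. Recent exact results concern quadratic fermionic models, where single-particle propagators determine the trace distance and the bath state drops out [10,11]. Jiang and Zhang [12] gave a thermal reservoir to each of two identical atoms. From plots for one pair of initial states, they inferred that the coupling drives a transition and that memory harms entanglement.

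In this paper, we allow the model of Ref. [12] to have unequal rates, unequal temperatures and a detuning, and we treat all pairs of initial states. The population of the observed atom follows a familiar single-particle amplitude. At finite temperature its coherence does not, so the argument for quadratic models is unavailable. We bound the coherence directly and obtain necessary and sufficient conditions for Markovianity in two families, at every coupling. We also determine the weak-coupling behavior for unequal rates. Depending on the parameters, varying the coupling produces no transition, exactly one, or infinitely many.

## 2. The model and solutions

Let $S_1$ be the observed atom and $S_2$ the auxiliary atom. In the frame rotating at the frequency of $S_1$, with $\hbar=1$,

$$H=-\Delta\,\sigma_2^+\sigma_2^-+\Omega(\sigma_1^+\sigma_2^-+\sigma_1^-\sigma_2^+),\qquad \Omega>0, \tag{1}$$

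$$\dot\rho=-i[H,\rho]+\sum_{j=1}^2\gamma_j\left\{(m_j+1)\mathcal D[\sigma_j^-]+m_j\mathcal D[\sigma_j^+]\right\}\rho . \tag{2}$$

Here $\mathcal D[L]\rho=L\rho L^\dagger-\frac12\{L^\dagger L,\rho\}$, $\gamma_j>0$, and $m_j\ge0$ is the mean occupation number of reservoir $j$. The initial state is a product in which $S_2$ is diagonal, with fixed $\langle\sigma_2^z\rangle=\zeta\in[-1,1]$. We define

$$\begin{gathered}\Gamma_j=\gamma_j(2m_j+1),\qquad z_j=-\frac1{2m_j+1},\qquad q=z_1z_2,\qquad q_0=z_1\zeta,\\ \bar\Gamma=\frac{\Gamma_1+\Gamma_2}2,\qquad \kappa=\frac{\Gamma_2-\Gamma_1}2,\qquad \eta=\kappa-i\Delta .\end{gathered}\tag{3}$$

Thus $0<q\le1$ and $|q_0|\le1$. We call $S_2$ *thermal* if $\zeta=z_2$, in which case $q_0=q$. Reference [12] has $\Delta=0$, identical reservoirs and $\zeta=-1$.

The adjoint dissipators send $\sigma_j^-$ to $-\Gamma_j\sigma_j^-/2$ and $\sigma_j^z$ to $-\Gamma_j(\sigma_j^z-z_j)$. The matrix $C_{jk}=\langle\sigma_j^+\sigma_k^-\rangle$ then obeys

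$$\dot C=K^*C+CK+\mathrm{diag}(\gamma_1m_1,\gamma_2m_2),\qquad K=\begin{pmatrix}-\Gamma_1/2&-i\Omega\\-i\Omega&-\Gamma_2/2+i\Delta\end{pmatrix}. \tag{4}$$

A difference between two initial populations of $S_1$ is therefore multiplied by $\lambda_z=|(e^{Kt})_{11}|^2$, that is,

$$\lambda_z=e^{-\Gamma_1t}|g|^2,\qquad \ddot g+\eta\dot g+\Omega^2g=0,\qquad g(0)=1,\quad\dot g(0)=0. \tag{5}$$

This $g$ is the amplitude of the damped Jaynes–Cummings model [3], except that $\kappa$ may now be negative.

For the coherence we write

$$\big(\langle\sigma_1^-\rangle,\ \langle\sigma_1^z\sigma_2^-\rangle,\ z_1\langle\sigma_1^-\sigma_2^z\rangle,\ z_1\langle\sigma_2^-\rangle\big)=e^{-\Gamma_1t/2}\langle\sigma_1^-\rangle_0\,(s,\ i\Omega u,\ v,\ i\Omega w).$$

The exchange term gives $[H,\sigma_1^-]=\Omega\sigma_1^z\sigma_2^-$ and contributes $\Omega\sigma_1^-$ to $[H,\sigma_1^z\sigma_2^-]$, and likewise with the atoms exchanged. Hence

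$$\begin{aligned}\dot s&=-\Omega^2u, & \dot u&=s-(\eta+\Gamma_1)u+\Gamma_1w,\\ \dot v&=-\Omega^2w-\Gamma_2(v-qs), & \dot w&=v-\eta w,\end{aligned}\tag{6}$$

with initial values $(s,u,v,w)=(1,0,q_0,0)$. The coherence of $S_1$ is multiplied by $\lambda_\perp=e^{-\Gamma_1t/2}s$.

The differences $d=s-v$ and $f=u-w$ satisfy

$$\dot d=\Gamma_2(1-q)s-\Gamma_2d-\Omega^2f,\qquad \dot f=d-(\eta+\Gamma_1)f. \tag{7}$$

Eliminating $u$, $v$ and $d$, with $\partial=d/dt$, we obtain

$$[\partial(\partial+\eta)+\Omega^2]\,s=\Gamma_1\Omega^2f, \tag{8a}$$

$$[(\partial+\Gamma_2)(\partial+\eta+\Gamma_1)+\Omega^2]\,f=\Gamma_2(1-q)s, \tag{8b}$$

$$[(\partial+\Gamma_2)(\partial+\eta)+\Omega^2]\,w=\Gamma_2qs, \tag{8c}$$

where $\dot s(0)=f(0)=0$, $\dot f(0)=1-q_0$ and $\dot w(0)=q_0$. If $q=q_0=1$, which means zero temperature and $S_2$ in its ground state, then $f=0$ and $s=g$. Otherwise $s$ involves four modes.

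## 3. The measure of non-Markovianity

Let $D(t)$ be the trace distance between two evolving states of $S_1$, and put $[x]_+=\max(x,0)$. The measure of Ref. [1] is

$$\mathcal N=\max_{\text{pairs}}\int_0^\infty[\dot D]_+\,dt. \tag{9}$$

We call the dynamics *Markovian* when $\mathcal N=0$. Divisibility is discussed in Section 5.

If the initial states differ by $\delta p$ in population and by $\delta c$ in coherence, then

$$D^2=\lambda_z^2\,\delta p^2+|\lambda_\perp|^2|\delta c|^2,\qquad \delta p^2+|\delta c|^2\le1. \tag{10}$$

Define $N_z=\int[\dot\lambda_z]_+dt$ and $N_\perp=\int[\partial|\lambda_\perp|]_+dt$. They are attained by the pairs $|1\rangle,|0\rangle$ and $(|0\rangle\pm|1\rangle)/\sqrt2$, respectively. For any pair, Eq. (10) gives $\dot D\le|\delta p|[\dot\lambda_z]_++|\delta c|[\partial|\lambda_\perp|]_+$ almost everywhere. The Cauchy–Schwarz inequality then yields

$$\max(N_z,N_\perp)\le\mathcal N\le\sqrt{N_z^2+N_\perp^2}. \tag{11}$$

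In particular, $\mathcal N=0$ if and only if both $\lambda_z$ and $|\lambda_\perp|$ are non-increasing.

## 4. Non-Markovian dynamics of the subsystem

### 4.1 Resonant atoms

Let $\Delta=0$, so that Eqs. (5)–(8) are real. If $|\kappa|<2\Omega$, then $g$ oscillates through zero. If $\kappa\le-2\Omega$, both characteristic roots of Eq. (5) are positive, and the initial conditions give $g\to-\infty$. In either case $\lambda_z$ vanishes and then revives, so $\mathcal N>0$.

Now let $\kappa\ge2\Omega$. The operators in Eqs. (8a) and (8b) have discriminant $\kappa^2-4\Omega^2\ge0$. The operator in Eq. (8c) has discriminant

$$\bar\Gamma^2-4\Omega^2\ge\bar\Gamma^2-\kappa^2=\Gamma_1\Gamma_2\ge\Gamma_1^2. \tag{12}$$

Let $h_a,h_b,h_c$ be the corresponding homogeneous solutions with $h(0)=0$ and $\dot h(0)=1$. All characteristic roots are real, so these functions are positive for $t>0$. The explicit solution of Eq. (5) gives $g\ge e^{-\kappa t/2}$ and $\dot g=-\Omega^2h_a\le0$. Hence $\lambda_z$ decreases.

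With $*$ denoting convolution on $[0,t]$, Eqs. (8) become

$$\begin{aligned}s&=g+\Gamma_1\Omega^2\,h_a*f,\\ f&=(1-q_0)h_b+\Gamma_2(1-q)\,h_b*s,\\ w&=q_0h_c+\Gamma_2q\,h_c*s.\end{aligned}\tag{13}$$

The first two lines form a Volterra system with nonnegative sources and kernels. Its iteration series shows that

$$f\ge0,\qquad s\ge g\ge e^{-\kappa t/2}. \tag{14}$$

The third line then gives $w\ge-h_c$. Write $h_c=(e^{-r_1t}-e^{-r_2t})/(r_2-r_1)$, where

$$2r_{1,2}=\Gamma_2+\kappa\mp\sqrt{\bar\Gamma^2-4\Omega^2}.$$

We have $r_1\ge\kappa$, and Eq. (12) gives $r_2-r_1\ge\Gamma_1$. Therefore $\Gamma_1w\ge-e^{-\kappa t}\ge-s$.

It follows from Eq. (6) that $\dot u+\bar\Gamma u=s+\Gamma_1w\ge0$, so $u\ge0$. Thus $s$ is positive and non-increasing, and $|\lambda_\perp|$ decreases.

**Result 1. At resonance, for all rates, all temperatures and every diagonal state of $S_2$,**

$$\mathcal N=0\iff\gamma_2(2m_2+1)-\gamma_1(2m_1+1)\ge4\Omega. \tag{15}$$

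A Markovian regime exists only if the auxiliary atom relaxes faster than the observed one. Heating reservoir 2 favors it, whereas heating reservoir 1 destroys it.

### 4.2 Equal relaxation rates

Let $\Gamma_1=\Gamma_2=\Gamma$, $\Delta\ne0$ and $\omega=\sqrt{\Omega^2+\Delta^2/4}$. We shall use the elementary identity

$$\max_\phi\ \partial_\phi\ln\sqrt{\cos^2\phi+e^{-2\alpha}\sin^2\phi}=\sinh\alpha,\qquad\alpha\ge0, \tag{16}$$

which follows from $\cos^2\phi+e^{-2\alpha}\sin^2\phi\ge2e^{-\alpha}|\sin\phi\cos\phi|$ and its equality case.

Equation (5) gives $|g|^2=\cos^2\omega t+(\Delta/2\omega)^2\sin^2\omega t$. Hence

$$\max_t\ \partial\ln|g|=\frac\omega2\left(\frac{2\omega}{|\Delta|}-\frac{|\Delta|}{2\omega}\right)=\frac{\Omega^2}{|\Delta|}. \tag{17}$$

So $\lambda_z$ is non-increasing exactly when $2\Omega^2\le\Gamma|\Delta|$. We now show that $\Omega^2/|\Delta|$ also bounds $\partial\ln|s|$ at every temperature.

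By Eq. (6), the vector $\psi=e^{-i\Delta t/2}(s,w)^T$ obeys

$$\ddot\psi+\Gamma\dot\psi+\omega^2\psi=\Gamma M\psi,\qquad M=\begin{pmatrix}-i\Delta/2&-\Omega^2\\q&i\Delta/2\end{pmatrix}. \tag{18}$$

Here $M^2=-\mu^2$, with $\mu=\sqrt{q\Omega^2+\Delta^2/4}\le\omega$. For thermal $S_2$ we also have $\dot\psi(0)=M\psi(0)$. The solution is then $\psi=(\mathrm{Re}\,F+\mu^{-1}M\,\mathrm{Im}\,F)\psi(0)$, where

$$\ddot F+\Gamma\dot F+\omega^2F=i\Gamma\mu F,\qquad F(0)=1,\quad \dot F(0)=i\mu. \tag{19}$$

This is the equation for a random-telegraph line shape [13]. Put $F=|F|e^{i\phi}$, $e^{-\alpha}=|\Delta|/2\mu$ and $e^{-\beta}=\mu/\omega$. Then

$$|s|=|F|\sqrt{\cos^2\phi+e^{-2\alpha}\sin^2\phi}. \tag{20}$$

The variable $\xi=\dot F/(i\omega F)$ starts at $e^{-\beta}$ and satisfies

$$\dot\xi=i\omega(1-\xi^2)-\Gamma(\xi-e^{-\beta}).$$

For $\Phi=|\xi-\cosh\beta|^2-\sinh^2\beta$, direct differentiation gives

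$$\dot\Phi=(2\omega\,\mathrm{Im}\,\xi-\Gamma)\Phi-\Gamma|\xi-e^{-\beta}|^2,\qquad\Phi(0)=0. \tag{21}$$

Hence $\Phi\le0$, and $\xi$ stays in the disc with center $\cosh\beta$ and radius $\sinh\beta$. In particular $\xi$ is bounded, so $F$ never vanishes.

We have $\partial\ln|F|=-\omega\,\mathrm{Im}\,\xi$ and $\dot\phi=\omega\,\mathrm{Re}\,\xi>0$. Applying Eq. (16) to Eq. (20) and maximizing over the disc, we find

$$\partial\ln|s|\le\omega(\sinh\alpha\,\mathrm{Re}\,\xi-\mathrm{Im}\,\xi)\le\omega\sinh(\alpha+\beta)=\frac{\Omega^2}{|\Delta|}. \tag{22}$$

The temperatures cancel in the last step because $e^{-\alpha-\beta}=|\Delta|/2\omega$. The case $\Delta=0$ is covered by Result 1.

**Result 2. If $\Gamma_1=\Gamma_2=\Gamma$ and $S_2$ is thermal, then at all temperatures**

$$\mathcal N=0\iff2\Omega^2\le\Gamma|\Delta|. \tag{23}$$

For the identical reservoirs of Ref. [12], a detuning thus creates exactly one transition, at $\Omega_c=\sqrt{\gamma(2m+1)|\Delta|/2}$.

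### 4.3 Unequal rates at weak coupling

Let $S_2$ be thermal, fix all parameters except $\Omega$, and let $\Omega\to0$. Resonance is settled by Result 1, and complex conjugation of Eqs. (5) and (6) reverses $\Delta$. We therefore take $\Delta>0$ and $\kappa\ne0$. Every statement about $s$ below also holds for $g$ on setting $q=1$.

At $\Omega=0$, the matrix of Eq. (6) has the distinct eigenvalues $0$, $-\eta$, $-\Gamma_2$ and $-\eta-\Gamma_1$. For small $\Omega$, therefore, $s=\sum_{j=0}^3c_je^{p_jt}$ with $c_j$ and $p_j$ analytic in $\Omega^2$. Since $s=1$ at $\Omega=0$, we have $c_0=1+O(\Omega^2)$, while $p_0$ and the other $c_j$ are $O(\Omega^2)$.

If $\kappa>0$, the three remaining modes decay. Then $\dot s/s=O(\Omega^2)$ uniformly in $t$, and the same holds for $g$. The factor $e^{-\Gamma_1t/2}$ dominates, so $\mathcal N=0$.

Now let $k=-\kappa>0$, so that the mode $-\eta=k+i\Delta$ grows. At $\Omega=0$, both $w$ and $u$ contain the term $-qe^{-\eta t}/\eta$. Integrating $\dot s=-\Omega^2u$ gives $c_1=-q\Omega^2/\eta^2+O(\Omega^4)$. Thus

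$$s=c_0e^{p_0t}(1+\varrho+r),\qquad \varrho=-\frac{q\Omega^2}{\eta^2}\,[1+O(\Omega^2)]\,e^{[-\eta+O(\Omega^2)]t}, \tag{24}$$

where $r$ and $\dot r$ are $O(\Omega^2)$ uniformly in $t$. Up to a positive factor, $-\partial|\lambda_\perp|^2$ equals

$$\Gamma_1+\Gamma_2|\varrho|^2+2\,\mathrm{Re}[(\bar\Gamma-i\Delta)\varrho]+O(\Omega^2)(1+|\varrho|^2). \tag{25}$$

Introduce real coordinates $x,y$ and a constant $B>1$ by

$$\varrho=-\sqrt{\Gamma_1/\Gamma_2}\;e^{\,x+iy+i\arctan(\Delta/\bar\Gamma)},\qquad B=\sqrt{\frac{\bar\Gamma^2+\Delta^2}{\Gamma_1\Gamma_2}} .$$

Expression (25) becomes $2\Gamma_1e^x\{[1+O(\Omega^2)]\cosh x-B\cos y\}$. Backflow occurs exactly when

$$B\cos y>[1+O(\Omega^2)]\cosh x, \tag{26}$$

which is possible only for bounded $x$.

As $t$ grows, $x$ increases linearly from $2\ln\Omega+O(1)$ to infinity. For bounded $x$, Eq. (24) gives $y=(\Delta/k)x+\theta_q+O(\Omega^2|\ln\Omega|)$, where

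$$\theta_q(\Omega)=\frac{|\Delta|}k\ln\frac{(k^2+\Delta^2)\sqrt{\Gamma_1}}{q\,\Omega^2\sqrt{\Gamma_2}}-2\arctan\frac{|\Delta|}k-\arctan\frac{|\Delta|}{\bar\Gamma}. \tag{27}$$

The region $B\cos y>\cosh x$ consists of a convex oval, symmetric about both axes, and its translates by $2\pi$ in $y$. On its boundary,

$$\sinh^2x+B^2\sin^2y=B^2-1=\frac{k^2+\Delta^2}{\Gamma_1\Gamma_2}.$$

A line of slope $\Delta/k$ is tangent where $|\sinh x|=(\Delta/k)B|\sin y|$. This gives $|\sinh x|=\Delta/\sqrt{\Gamma_1\Gamma_2}$ and $|\sin y|=k/\sqrt{\bar\Gamma^2+\Delta^2}$. On the central oval, $y-(\Delta/k)x$ therefore ranges over $(-\ell,\ell)$, with

$$\ell=\arcsin\frac k{\sqrt{\bar\Gamma^2+\Delta^2}}+\frac{|\Delta|}k\,\mathrm{arsinh}\frac{|\Delta|}{\sqrt{\Gamma_1\Gamma_2}}. \tag{28}$$

Let $\|\theta\|$ denote the distance from $\theta$ to $2\pi\mathbb Z$. The continuous periodic function

$$\theta\mapsto\max_x\frac{B\cos(\Delta x/k+\theta)}{\cosh x}$$

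exceeds $1$ for $\|\theta\|<\ell$ and is below $1$ for $\|\theta\|>\ell$. By compactness, it is bounded away from $1$ when $\|\theta\|$ differs from $\ell$ by a fixed amount. The vanishing errors in Eq. (26) and in $y$ then cannot change the outcome. We apply this to $s$ and to $g$, and use Eq. (11).

**Result 3. Let $S_2$ be thermal. If $\Gamma_2>\Gamma_1$, then $\mathcal N=0$ for all sufficiently small $\Omega$. If $\Gamma_2<\Gamma_1$ and $\Delta\ne0$, put $\chi(\Omega)=\min(\|\theta_1\|,\|\theta_q\|)$. Then for every $\delta>0$ and all sufficiently small $\Omega$,**

$$\chi\le\ell-\delta\ \Rightarrow\ \mathcal N>0,\qquad\qquad\chi\ge\ell+\delta\ \Rightarrow\ \mathcal N=0. \tag{29}$$

The function $\chi$ is invariant under $\Omega\to\Omega e^{-\pi k/|\Delta|}$. It takes every value between $0$ and

$$\ell_*=\pi-\tfrac12\big\|(|\Delta|/k)\ln q\big\|\ \ge\ \pi/2.$$

**Hence, if $\ell<\ell_*$, Markovian and non-Markovian windows alternate infinitely often as $\Omega\to0$. If $\ell>\ell_*$, all sufficiently weak couplings are non-Markovian.**

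Since $\ell\to\arcsin(k/\bar\Gamma)<\pi/2$ as $\Delta\to0$, the alternation occurs at all temperatures for small nonzero detuning. For example, $\Gamma_1=2\Gamma_2$ and $|\Delta|=\Gamma_2/2$ give $\ell=\arcsin(10^{-1/2})+\frac12\ln2\approx0.67$ and the scale factor $e^{-\pi}$. We have not found this sequence of transitions described before, even at zero temperature.

The windows arise from interference. The weak signal returned by the long-lived atom overtakes the decaying direct signal at a time of order $\ln(1/\Omega)$. The detuning converts this time into a phase, which decides whether the two signals nearly cancel and then revive.

### 4.4 Identical atoms

We return to the setting of Ref. [12]: $\Delta=0$, $\Gamma=\gamma(2m+1)$ for both atoms, and $\zeta=-1$. Here $\lambda_z=e^{-\Gamma t}\cos^2\Omega t$, in agreement with Eq. (9) of that work. It revives from zero to maxima at $\Omega t=j\pi-\arctan(\Gamma/2\Omega)$, for $j=1,2,\dots$. Summing their heights gives

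$$N_z=\frac{4\Omega^2}{4\Omega^2+\Gamma^2}\;\frac{e^{(\Gamma/\Omega)\arctan(\Gamma/2\Omega)}}{e^{\pi\Gamma/\Omega}-1}\ \sim\ \frac{4\Omega^2}{e^2\Gamma^2}\,e^{-\pi\Gamma/2\Omega}\qquad(\Omega\to0). \tag{30}$$

For the coherence, put $a=1/(2m+1)$ and $F=s+i\Omega w/a$, so that $s=\mathrm{Re}\,F$. Equation (18) gives

$$\ddot F+\Gamma\dot F+\Omega^2F=ia\Gamma\Omega F,\qquad F(0)=1,\quad\dot F(0)=i\Omega .$$

The solution is $F=ce^{pt}+(1-c)e^{-(\Gamma+p)t}$, with

$$\begin{aligned}p&=ia\Omega-(1-a^2)\Omega^2/\Gamma+O(\Omega^3),\\ c&=\frac{\Gamma+p+i\Omega}{\Gamma+2p}=1+i(1-a)\Omega/\Gamma+O(\Omega^2).\end{aligned}$$

The first zero of $\mathrm{Re}(ce^{pt})$ is therefore

$$t_0=\frac\pi{2a\Omega}-\frac{2m}\Gamma+O(\Omega).$$

On $[0,2t_0]$ we have $\dot s=O(\Omega)$. Backflow requires $\partial|s|>\Gamma|s|/2$, so it is confined to $|t-t_0|\le T$, with $T$ independent of $\Omega$. There $s(t_0+\tau)/(a\Omega)\to-\tau$, together with its first derivative.

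The total increase of $|\tau|e^{-\Gamma\tau/2}$ is $2/(e\Gamma)$, and times beyond $2t_0$ contribute only $O(e^{-\Gamma t_0})$. Hence

$$N_\perp\sim\frac{2a\Omega}{e\Gamma}\,e^{-\Gamma t_0/2}\sim\frac{2e^{m-1}\Omega}{(2m+1)\Gamma}\,e^{-\pi(2m+1)\Gamma/4\Omega}. \tag{31}$$

For every fixed $m$, one of the quantities (30) and (31) is negligible compared with the other. The two bounds in Eq. (11) thus agree asymptotically.

**Result 4. Identical atoms have $\mathcal N>0$ for every $\Omega>0$. For fixed $\gamma$ and $m$, as $\Omega\to0$,**

$$\mathcal N\sim\begin{cases}\dfrac{2e^{m-1}\,\Omega}{\gamma(2m+1)^2}\exp\!\left[-\dfrac{\pi\gamma(2m+1)^2}{4\Omega}\right],& m\le\frac12,\\[3ex] \dfrac{4e^{-2}\,\Omega^2}{\gamma^2(2m+1)^2}\exp\!\left[-\dfrac{\pi\gamma(2m+1)}{2\Omega}\right],& m>\frac12.\end{cases}\tag{32}$$

The transition reported in Ref. [12] is therefore only a crossover. For the values $\gamma=0.2$, $m=0.5$ and $\Omega=0.1$ used there, Eq. (30) gives $N_z\approx6\times10^{-5}$, too small to see on a linear plot.

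What does change sharply is the asymptotically optimal pair. It consists of coherent superpositions for $m\le1/2$ and of energy eigenstates for $m>1/2$. At fixed $\Gamma$, the measure also depends on the reservoir state, unlike in the quadratic models of Ref. [10].

## 5. Divisibility, entanglement and non-Markovianity

While $s$ and $g$ are nonzero, $S_1$ obeys a time-local equation with a Hamiltonian term and the dissipator $\gamma_\uparrow\mathcal D[\sigma^+]+\gamma_\downarrow\mathcal D[\sigma^-]+\gamma_z\mathcal D[\sigma^z]$. Its rates satisfy

$$\gamma_\uparrow+\gamma_\downarrow=-\partial\ln\lambda_z,\qquad2\gamma_z=-\partial\ln|s/g|. \tag{33}$$

Divisibility into completely positive maps (CP-divisibility) requires all three rates to be nonnegative [2,14]. For divisibility into positive maps (P-divisibility), it suffices that $\gamma_\uparrow,\gamma_\downarrow\ge0$ and $\sqrt{\gamma_\uparrow\gamma_\downarrow}+2\gamma_z>0$ at all times [15]. P-divisibility implies $\mathcal N=0$.

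For any detuning, Eqs. (8) give the leading short-time term of $s-g$. It is $\Gamma_1\Omega^2(1-q_0)t^3/6$ if $q_0<1$, and $\Gamma_1\Gamma_2\Omega^2(1-q)t^4/24$ if $q_0=1$. Thus $\gamma_z<0$ at short times unless $q=q_0=1$.

In the resonant Markovian regime the same sign persists. Equations (5) and (8a) give

$$\partial\big[e^{\kappa t}(\dot sg-s\dot g)\big]=\Gamma_1\Omega^2e^{\kappa t}fg. \tag{34}$$

By Eq. (13), the right side is positive for all $t>0$ unless $q=q_0=1$. Hence $\gamma_z<0$ for all $t>0$.

To test P-divisibility in this regime, let $m_1=m_2=m>0$ and let $S_2$ be thermal. Put $X=u/s$ and $X_0=-\dot g/(\Omega^2g)$. They start at zero and obey

$$\dot X=1-\Gamma_1f/s-\kappa X+\Omega^2X^2,\qquad\dot X_0=1-\kappa X_0+\Omega^2X_0^2 .$$

Since $u,f\ge0$ and $\kappa\ge2\Omega$, we have $0\le X\le X_0\le1/\Omega$. In particular, $-\dot s/s=\Omega^2X\le\kappa/2$.

Equations (7) give

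$$\begin{aligned}\partial(d/s)&\le\Gamma_2(1-q)-(\Gamma_2-\Omega^2X)\,d/s,\\ \partial(f/s)&=d/s-(\bar\Gamma-\Omega^2X)\,f/s,\end{aligned}$$

with initial values $1-q$ and $0$. Therefore $d/s\le\Gamma_2(1-q)/(\Gamma_2-\kappa/2)$, and

$$\frac{\Gamma_1f}s\le\frac{\Gamma_1\Gamma_2(1-q)}{(\Gamma_2-\kappa/2)(\bar\Gamma-\kappa/2)}=\frac{\Gamma_1\Gamma_2(1-q)}{\Gamma_1\Gamma_2+3\kappa^2/4}\le1-q. \tag{35}$$

Thus $\dot X\ge q-\kappa X+\Omega^2X^2$. With $b=1-\sqrt{1-q}$, the function $bX_0$ obeys the opposite inequality, because $b+b(1-b)\Omega^2X_0^2\le b(2-b)=q$. Comparison yields $X\ge bX_0$, so

$$2\gamma_z=\Omega^2(X-X_0)\ge-\sqrt{1-q}\;\Omega^2X_0 .$$

The product of the two thermal states is stationary. With $n=m/(2m+1)$, this gives $\gamma_\uparrow=n(\Gamma_1+2\Omega^2X_0)$ and $\gamma_\downarrow=(1-n)(\Gamma_1+2\Omega^2X_0)$. Since $4n(1-n)=1-q$,

$$\sqrt{\gamma_\uparrow\gamma_\downarrow}+2\gamma_z\ge\tfrac12\sqrt{1-q}\;\Gamma_1>0. \tag{36}$$

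**Result 5. If either reservoir has nonzero temperature, the dynamics of $S_1$ is never CP-divisible. In the resonant Markovian regime, its dephasing rate is then negative for all $t>0$. At resonance, with $m_1=m_2>0$ and thermal $S_2$, the inequality in Eq. (15) is also necessary and sufficient for P-divisibility.**

Two damped atoms thus realize the eternal non-Markovianity introduced by Hall et al. [14].

Finally, consider identical atoms starting in $|10\rangle$. If the reservoirs are purified, the entanglement $E$ between $S_1$ and its structured bath is the binary entropy of the excited population $P$, as in Ref. [12]. Equation (4) gives

$$P=n(1-e^{-\Gamma t})+\lambda_z,\qquad\dot P=n\Gamma e^{-\Gamma t}+\dot\lambda_z. \tag{37}$$

Thus $P$ increases during every revival of $\lambda_z$, and each revival begins with $P<1/2$. So $E$ rises as the backflow starts, and for $m>0$ it is already rising just before. If $N_z<1/2-n$, as holds at weak coupling, then $P<1/2$ throughout every revival and $E$ rises throughout. The dip in entanglement noted in Ref. [12] precedes the backflow, which initially restores entanglement.

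## 6. Conclusions

In summary, we have obtained exact Markovianity conditions, valid at all temperatures and for all pairs of initial states, for an atom coupled to an auxiliary atom when both are thermally damped. For a thermal auxiliary atom, the dynamics is Markovian as follows.

| | $\Delta=0$ | $\Delta\ne0$ |
|---|---|---|
| $\Gamma_2>\Gamma_1$ | exactly for $4\Omega\le\Gamma_2-\Gamma_1$ | for all sufficiently small $\Omega$ |
| $\Gamma_2=\Gamma_1$ | never | exactly for $2\Omega^2\le\Gamma\lvert\Delta\rvert$ |
| $\Gamma_2<\Gamma_1$ | never | in infinitely many windows if $\ell<\ell_*$; for no sufficiently small $\Omega$ if $\ell>\ell_*$ |

The first column holds for every diagonal state of the auxiliary atom. The table also shows that a whole interval of weak couplings starting at zero is Markovian only if the auxiliary atom is faster, or equally fast and detuned.

For identical atoms the backflow never vanishes, although it is exponentially small at weak coupling. At finite temperature, CP-divisibility fails even where there is no backflow. When the atoms differ in both rate and frequency, our classification covers only weak coupling. The full phase boundary in that case, and the borderline $\ell=\ell_*$, remain open.

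## References

[1] H.-P. Breuer, E.-M. Laine, J. Piilo, Phys. Rev. Lett. **103**, 210401 (2009).

[2] Á. Rivas, S. F. Huelga, M. B. Plenio, Phys. Rev. Lett. **105**, 050403 (2010).

[3] E.-M. Laine, J. Piilo, H.-P. Breuer, Phys. Rev. A **81**, 062115 (2010).

[4] S. Lorenzo, F. Plastina, M. Paternostro, arXiv:1205.4535.

[5] T. J. G. Apollaro, S. Lorenzo, C. Di Franco, F. Plastina, M. Paternostro, arXiv:1311.2045.

[6] F. Brito, T. Werlang, arXiv:1404.2502.

[7] S. Pang, T. A. Brun, A. N. Jordan, arXiv:1712.10109.

[8] S. Hamedani Raja, M. Borrelli, R. Schmidt, J. P. Pekola, S. Maniscalco, arXiv:1708.04458.

[9] Z.-X. Man, Y.-J. Xia, R. Lo Franco, arXiv:1506.08293.

[10] M. Consiglio, I. Khomchenko, T. J. G. Apollaro, arXiv:2610.39970.

[11] D. Holst, G. Blasi, S. Khandelwal, arXiv:2610.26620.

[12] L. Jiang, G.-F. Zhang, arXiv:1702.04456.

[13] P. W. Anderson, J. Phys. Soc. Jpn. **9**, 316 (1954); R. Kubo, J. Phys. Soc. Jpn. **9**, 935 (1954).

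[14] M. J. W. Hall, J. D. Cresser, L. Li, E. Andersson, Phys. Rev. A **89**, 042120 (2014).

[15] S. N. Filippov, A. N. Glinov, L. Leppäjärvi, arXiv:1911.09468.
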